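\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nat}{\mathcal{N}}
\DeclareMathOperator{\Seq}{Seq}

\begin{document}

\title{First-Order Rigidity of Kac-Moody Groups of Indefinite Type}
\author{Claude}
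\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomorphism problem for Kac-Moody groups has been studied by Caprace and M\"uhlherr and, over $\FF_2$, by Bischof. We prove that a Kac-Moody group of indefinite type and rank at least $3$ over any finite field is determined, among all finitely generated groups, by a single first-order sentence. Over an arbitrary field $K$ the adjoint group is bi-interpretable with the weak second-order structure of $K$. This determines when two such groups are elementarily equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Up to a short list of coincidences, a Chevalley group over a field remembers its root system and its field. A version of this survives when isomorphism is weakened to \emph{elementary equivalence}, i.e.\ to satisfying the same first-order sentences: the root system and the first-order theory of the field can still be recovered. This goes back to Mal'cev (cf.\ \cite{Bu19}).

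For Kac-Moody groups the first statement is known as the isomorphism problem. Caprace and M\"uhlherr solved it over algebraically closed fields \cite{CM05} and over finite fields with at least $4$ elements \cite{CM06}, and Caprace treated all fields with at least $4$ elements \cite{Ca09}. Bischof \cite{Bi25} solved it for RGD-systems over $\FF_2$ of $2$-complete and $\tilde{A}_2$-free type. These results start from an actual isomorphism, and both groups are known beforehand to be of Kac-Moody type. Over finite fields we remove both assumptions.

\subsection*{The elementary isomorphism problem}

A finitely generated group is \emph{first-order rigid} if every finitely generated group elementarily equivalent to it is isomorphic to it. It is \emph{quasi-finitely axiomatizable} if one sentence already suffices for this (cf.\ \cite{Ni07}). Avni, Lubotzky and Meiri proved first-order rigidity for non-uniform higher rank arithmetic groups \cite{ALM19}; see also \cite{AM20, ST20}. The corresponding problems for Kac-Moody groups are posed in \cite{Pl20, MP21}.

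The known results concern the untwisted affine case. There Morita and Plotkin showed that elementary equivalence determines the type and the theory of the field \cite{MP21}. Kunyavskii, Plotkin and Vavilov showed that Chevalley groups of rank at least $2$ over $\FF_q[t,t^{-1}]$ are quasi-finitely axiomatizable \cite[Corollary 8.7]{KPV22}. Their proof uses the underlying ring and bounded generation by root groups. In indefinite type there is no such ring, and bounded generation fails because of the quasi-morphisms constructed in \cite{CF10}.

From now on $A$ is an indecomposable generalized Cartan matrix of indefinite type and size at least $3$. Equivalently, its Weyl group is irreducible and neither spherical nor affine. We let $\G$ be a Tits functor with matrix $A$, we denote the center of $\G(K)$ by $Z$, and we write $G_A(K)$ for the adjoint group.

\begin{thmintro}\label{A}
Let $K$ be a finite field. Then $\G(K)$ satisfies a first-order sentence such that every finitely generated group satisfying it is isomorphic to $\G(K)$. The same holds for $\G(K)/Z$.
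\end{thmintro}

The fields $\FF_2$ and $\FF_3$ are included, and $\G(K)$ need not be finitely presented. In the cases covered by \cite{CM06} and \cite{Bi25} it follows that elementarily equivalent Kac-Moody groups have isomorphic RGD-systems. Together with \cite{CR09} we obtain infinitely many finitely presented simple Kazhdan groups which are quasi-finitely axiomatizable.

For a field $K$ let $\Seq(K)$ be the structure consisting of $K$, the natural numbers and the finite sequences in $K$. Its first-order theory amounts to the weak second-order theory of $K$ (cf.\ \cite{KMS21}). Theorem~\ref{A} is deduced from the following result.

\begin{thmintro}\label{B}
Let $K$ be a field and $G := \G(K)/Z$. If $K$ is infinite, assume that $\G$ is adjoint. Then $G$ is bi-interpretable with $\Seq(K)$. In particular, if $K$ is finite, then $G$ is bi-interpretable with the ring $\ZZ$.
\end{thmintro}

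\begin{corintro}\label{C}
Let $K, K'$ be infinite fields and let $A'$ satisfy the same assumptions as $A$. Then $G_A(K)$ and $G_{A'}(K')$ are elementarily equivalent if and only if $\Seq(K)$ and $\Seq(K')$ are elementarily equivalent and $G_A(K') \cong G_{A'}(K')$.
\end{corintro}

The last condition is the subject of \cite{Ca09}. For example, $G_A(\overline{\mathbb{Q}})$ and $G_A(\mathbb{C})$ are not elementarily equivalent, in contrast to the case of Chevalley groups.

The main step is to define the twin building inside the group. This works for RGD-systems in which sufficiently distant root groups commute:
\begin{enumerate}[label=(FC)]
\item There are roots $\gamma_0 \subseteq \beta_0$ such that $[U_\gamma, U_\beta] = 1$ for all roots $\gamma \subseteq \gamma_0$ and $\beta \supseteq \beta_0$.
\end{enumerate}

\begin{thmintro}\label{D}
Let $(G, (U_\alpha)_{\alpha\in\Phi})$ be an RGD-system satisfying {\rm (FC)} whose type is irreducible and neither spherical nor affine. Suppose that the torus and the root groups are definable in $G$ (e.g.\ finite). Then the subgroups $B_+$, $B_-$ and $N$ of the twin BN-pair are definable in $G$.
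\end{thmintro}

The proof rests on a factorization of $B_+$ along an aperiodic ray (Theorem~\ref{factorization}), which holds in every RGD-system of such a type and replaces bounded generation. We verify (FC) for Kac-Moody groups, but make no claim about it for exotic RGD-systems. Rank $2$ is not treated.

Several ideas come from earlier work. Disjoint roots and commuting root groups were used in \cite{CR09} to rule out finite quotients. Estimates for Cartan integers along chains of roots, related to Lemma~\ref{FC}, appear in \cite{Ca07}. Strongly separated walls were introduced in \cite{BC12}. Coding finite sets by elements with disjoint supports is familiar from Thompson's groups \cite{La14}, and the passage from bi-interpretability to a single axiom is due to Kh\'elif \cite{Kh07}.

\subsection*{Overview}

Section~\ref{S2} collects notation and standard facts. In Section~\ref{S3} we construct generic rays and test sets in the Coxeter building. Section~\ref{S4} contains the factorization of $B_+$, and Section~\ref{S5} the proof of Theorem~\ref{D}. In Section~\ref{S6} we apply this to Kac-Moody groups and show how to quantify over finite sequences. The remaining results are proved in Section~\ref{S7}.

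\section{Preliminaries}\label{S2}

\subsection*{Coxeter systems}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$ and Bruhat order $\leq$. The \emph{roots} are the translates of the sets $\alpha_s := \{w \in W \mid \ell(sw) > \ell(w)\}$. They are convex, and they form a set $\Phi = \Phi_+ \cup \Phi_-$, where $\Phi_+$ consists of the roots containing $1$. We write $-\alpha := W \setminus \alpha$, and $r_\alpha$ for the reflection exchanging $\alpha$ and $-\alpha$. The wall of $\alpha$ \emph{cuts} a subset of $W$ if this subset meets both $\alpha$ and $-\alpha$.

With $\Phi(w) := \{\alpha\in\Phi_+ \mid w \notin \alpha\}$ we have
\begin{equation}\label{length}
\ell(v^{-1}w) = \ell(v) + \ell(w) - 2\,|\Phi(v)\cap\Phi(w)|.
\end{equation}
If $v$ and $w$ lie on the same side of the wall of $\alpha$, then $\ell(v^{-1}r_\alpha w) > \ell(v^{-1}w)$. Otherwise the reverse inequality holds.

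\begin{convention}
Throughout the paper $(W,S)$ is irreducible and neither spherical nor affine. The infinite dihedral group counts as affine.
\end{convention}

\subsection*{Root group data}

Let $(G, (U_\alpha)_{\alpha\in\Phi})$ be an RGD-system of type $(W,S)$ with torus $T$. Put $U_\pm := \langle U_\alpha \mid \alpha\in\Phi_\pm\rangle$ and $B_\pm := TU_\pm$. The associated twin building has chamber sets $\C_\pm = G/B_\pm$, distances $\delta_\pm$, codistance $\delta_*$ and fundamental chambers $c_\pm$. We write $\ell(c,d)$ for the gallery distance. The stabilizer $N$ of the fundamental twin apartment $\Sigma = \{wc_\pm \mid w\in W\}$ satisfies $N/T = W$, and we write $\bar n$ for the image of $n \in N$. We have $B_+\cap B_- = T$ and $\delta_*(vc_-, wc_+) = v^{-1}w$.

We use the following facts, and their analogues with the signs exchanged (cf.\ \cite[Chapters 5 and 8]{AB08}).
\begin{enumerate}[label=(B\arabic*)]
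\item $U_\alpha$ fixes $wc_+$ for $w\in\alpha$, and $wc_-$ for $w\notin\alpha$. A panel containing two of these chambers is fixed pointwise. If a panel of $\Sigma$ contains exactly one of them, then $U_\alpha$ is simply transitive on the other chambers of this panel. Moreover, $U_\alpha\setminus\{1\} \subseteq U_{-\alpha}\, r_\alpha T\, U_{-\alpha}$.
\item Let $w = s_1\cdots s_k$ be reduced and $\beta_i := s_1\cdots s_{i-1}\alpha_{s_i}$. Then $U_w := U_+\cap wU_-w^{-1}$ equals $U_{\beta_1}\cdots U_{\beta_k}$ and is simply transitive on $\{d \mid \delta_+(c_+,d) = w\}$. Moreover, $B_+\cap wB_-w^{-1} = TU_w$.
\item If $\delta_*(e,d) = w$, then every chamber in the $s$-panel of $d$ has codistance $w$ or $ws$ from $e$. The longer of these two values is taken exactly once. In particular, $\delta_*(c_-,d) \leq \delta_+(c_+,d)$ for all $d \in \C_+$.
\item Let $v\in W$. Then $d\in\C_+$ lies in $\Sigma$ if and only if $\delta_+(vc_+,d) = \delta_*(vc_-,d)$.
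\item For $c,d\in\C_+$ we have $\ell(\delta_+(c_+,c)^{-1}\delta_+(c_+,d)) \leq \ell(c,d)$.
\end{enumerate}

\subsection*{Kac-Moody groups}

We refer to \cite{Ti87} and \cite[Chapter 7]{Ma18}. A real root $\alpha$ of $A$ is identified with the root $\{w \mid w^{-1}\alpha > 0\}$ of $(W,S)$. The group $\G(K)$ is generated by a split torus and by elements $x_\alpha(a)$, where $\alpha\in\Phi$ and $a\in K$, subject to Tits' relations. For a prenilpotent pair $\{\alpha, \beta\}$ these express $[x_\alpha(a), x_\beta(b)]$ as a product over the real roots $i\alpha+j\beta$ with $i,j\geq 1$. All integers occurring in the presentation can be computed from the root datum.

The groups $U_\alpha := x_\alpha(K)$ form an RGD-system in $\G(K)$ and in $\G(K)/Z$. The torus $T$ of $\G(K)/Z$ acts on $U_\alpha$ through the character $\alpha$, and the simple roots embed it in $(K^\times)^S$. In the adjoint case $Z = 1$ and $T = (K^\times)^S$.

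\subsection*{Definability}

The word \emph{definable} always allows parameters. An \emph{interpretation} of a structure $\mathcal{B}$ in $\mathcal{A}$ is a surjection from a definable set of $\mathcal{A}$ onto $\mathcal{B}$ under which equality and the basic relations pull back to definable relations. Two structures are \emph{bi-interpretable} if each is interpreted in the other and both composite maps are definable.

The structure $\Seq(K)$ has three sorts: the field $K$, the semiring $\NN$, and the finite sequences in $K$. It is equipped with the length function and the function giving the $i$-th term. For finite $K$ it is bi-interpretable with $\NN$, and hence with $\ZZ$.

\section{Coxeter buildings}\label{S3}

\begin{definition}
For roots $\alpha,\beta$ we write $\alpha\Subset\beta$ if $\alpha\subsetneq\beta$ and no wall cuts both $\alpha$ and $-\beta$. Two roots $\gamma,\gamma'$ are \emph{strongly separated} if $\gamma\Subset-\gamma'$.
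\end{definition}

Note that $\alpha'\subseteq\alpha\Subset\beta\subseteq\beta'$ implies $\alpha'\Subset\beta'$.

\begin{proposition}\label{roots}
The following hold:
\begin{enumerate}[label=(\alph*)]
\item For all $\alpha,\beta\in\Phi$ there is $w\in W$ with $w\beta\Subset\alpha$.
\item For $\alpha \in \Phi$ and finite $E\subseteq W$ there is a root $\gamma\Subset\alpha$ such that the roots $v\gamma$ with $v\in E$ are pairwise disjoint.
\item Any finite family of roots can be made pairwise strongly separated by replacing each member by a root contained in it.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be the Davis complex, a proper CAT(0) space on which $W$ acts properly and cocompactly. Call an open subset of $\overline X = X\cup\partial X$ \emph{large} if it meets $\partial X$. By \cite[Section 4]{CF10}, $W$ contains two rank one isometries with disjoint pairs of fixed points in $\partial X$. Hence \cite[Theorem 1.1]{Ha09} and \cite[Lemmas III.3.1 and III.3.3]{Ba95} give:
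\begin{enumerate}[label=(\roman*)]
\item $\partial X$ has no isolated points. For large $O, O'$ there is a rank one element $w$ with repelling point in $O$, attracting point in $O'$ and $w(\overline X\setminus O)\subseteq O'$.
\item A rank one element has only two fixed points in $\partial X$. They have disjoint neighbourhoods $O_\pm$ such that all geodesics from $O_-$ to $O_+$ meet one compact set.
\end{enumerate}

\emph{Claim 1: For large $O$ the pointwise stabilizer $Q(O)$ of $O\cap\partial X$ is trivial.}

Choose a rank one element $w$ with both fixed points in $O$. The lines joining these points stay within bounded distance of an axis of $w$. Thus $\langle w\rangle$ has finite index in the stabilizer of the two points. As $Q(O)$ contains no non-trivial power of $w$, it is finite.

Finite subgroups of $W$ have bounded order, so we can choose $O$ with $|Q(O)|$ maximal. By (i) a translate of $O$ contains the complement of an arbitrarily small neighbourhood of a boundary point. So we may assume that $O\cap sO$ is large for all $s\in S$. Maximality gives $Q(O) = Q(O\cap sO) = sQ(O)s$. Hence $Q(O)$ is a finite normal subgroup of the infinite irreducible Coxeter group $W$, and is trivial.

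\smallskip
For $\alpha\in\Phi$ let $X_\alpha\subseteq X$ be the corresponding closed convex half-space. Fix a point on its wall, and let $O_\alpha$ be the set of $x\in\overline X$ such that the geodesic from this point to $x$ is not contained in $X_{-\alpha}$. The sets $O_{\alpha}$ and $O_{-\alpha}$ are open, disjoint and exchanged by $r_\alpha$, and all other points are fixed by $r_\alpha$. By Claim 1 they are large. As $X_\beta$ misses $O_{-\beta}$, (i) shows that every large set contains a translate of $X_\beta$.

Applying this to $O_\alpha$ gives (a) with $\subseteq$ in place of $\Subset$. By Claim 1, $O_\alpha$ contains a large set whose translates under $E$ are pairwise disjoint. This gives (b) with $\subseteq$. As $\partial X$ has no isolated points, finitely many large sets contain pairwise disjoint large sets. This gives (c) with ``disjoint'' in place of ``strongly separated''. The full statements follow from these weak forms and the next claim.

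\emph{Claim 2: There are two strongly separated roots.}

Take $O_\pm$ as in (ii). Only finitely many walls meet the compact set. By Claim 1 we can shrink $O_+$ to a large set missing all of them. Choose non-opposite roots $\gamma, \gamma'$ with $X_\gamma\subseteq O_+$ and $X_{\gamma'}\subseteq O_-$. A wall cutting $\gamma$ and $\gamma'$ meets $X_\gamma$ and $X_{\gamma'}$. Being convex, it meets the compact set. It therefore misses $O_+$, a contradiction.
\end{proof}

\subsection*{Generic rays}

\begin{definition}
A \emph{generic ray} is an infinite minimal gallery $\zeta = (\zeta_0 = 1,\zeta_1,\ldots)$ together with a chain $\eta_1\Supset\eta_2\Supset\cdots$ of negative roots such that:
\begin{enumerate}[label=(G\arabic*)]
\item each $\eta_k$ contains $\zeta_n$ for all large $n$;
\item for each $1 \neq v\in W$ we have $v\eta_k\cap\eta_k = \emptyset$ for all large $k$.
\end{enumerate}
\end{definition}

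A given wall does not cut $\eta_k$ for large $k$: apply (G2) to its reflection. Also $\bigcap_k\eta_k = \emptyset$, since the sets $\Phi(w)$ are finite.

\begin{lemma}\label{rays}
For each $\eta\in\Phi_-$ there is a generic ray with $\eta_1 = \eta$.
\end{lemma}
\begin{proof}
Enumerating $W$ and using Proposition~\ref{roots}(b), we find a chain satisfying (G2). Choose a minimal gallery from $1$ to some $y\in\eta_{k+1}$, and let $y_k$ be its first chamber in $\eta_k$. A wall separating $1$ from $y_k$ is the wall of $\eta_k$ or cuts $-\eta_k$. So it does not cut $\eta_{k+1}$. As it separates $1$ from $y$, it separates $1$ from all of $\eta_{k+1}$. Hence $\Phi(y_k)\subseteq\Phi(y_{k+1})$, and some minimal gallery from $1$ passes through all $y_k$.
\end{proof}

In particular, every finite subset of $W$ lies in some root $-\eta_k$. By Proposition~\ref{roots}(a), every root therefore contains a translate of any given finite set.

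\subsection*{Test sets}

\begin{definition}
A finite set $\Psi\subseteq\Phi_-$ is a \emph{test set} if for each $1\neq x\in W$ there is $\gamma\in\Psi$ with $\ell(x^{-1}y) > \ell(y)$ for all $y\in\gamma$.
\end{definition}

This property is preserved when members of $\Psi$ are replaced by smaller roots.

\begin{lemma}\label{test}
Test sets exist.
\end{lemma}
\begin{proof}
Let $\gamma_1,\gamma_2,\gamma_3\in\Phi_-$ be pairwise strongly separated and fix $z_i\in\gamma_i$. Let $y_i\in\gamma_i$ and $i \neq j$. A wall separating $1$ from both $y_i$ and $y_j$ fails to cut $\gamma_i$ or $\gamma_j$. So it separates $1$ from $z_i$ or from $z_j$. Thus $|\Phi(y_i)\cap\Phi(y_j)|\leq C$ for a constant $C$. If $\ell(x^{-1}y_i)\leq\ell(y_i)$ for all $i$, then \eqref{length} gives
\[ \tfrac32\,\ell(x) \leq \sum_{i}|\Phi(x)\cap\Phi(y_i)| \leq \ell(x)+3C. \]
Hence these three roots take care of all $x$ with $\ell(x) > 6C$.

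It remains to find one root for each of the finitely many other $x\neq 1$. Fix a generic ray. For $w\in W$ and large $k$, the number $\nu(w) := |\Phi(x)\cap\Phi(wy)|$ does not depend on $y\in\eta_k$. Choose $w$ with $\nu(w)$ minimal. Suppose that $\beta\in\Phi(x)\cap\Phi(wy)$, where $y \in \eta_k$ and $k$ is large. Then $\ell(r_\beta wy) < \ell(wy)$ and $\ell(x^{-1}r_\beta wy) > \ell(x^{-1}wy)$. By \eqref{length} we get $\nu(r_\beta w) < \nu(w)$, a contradiction. So $\nu(w) = 0$, and the root $w\eta_k$ is as required for large $k$.
\end{proof}

\section{A factorization of Borel subgroups}\label{S4}

\begin{convention}
In this section and the next, $(G,(U_\alpha)_{\alpha\in\Phi})$ is an RGD-system of type $(W,S)$. For a root $\eta$ we put $U(\eta) := \langle U_\beta \mid \beta\supseteq\eta\rangle$. For a generic ray we put $U_\zeta := \bigcup_n U_{\zeta_n}$ and $U^\zeta := \bigcup_k U(\eta_k)$.
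\end{convention}

Each element of $U^\zeta$ fixes $\zeta_mc_+$ for all large $m$. For each root $\alpha$, one of $U_\alpha$ and $U_{-\alpha}$ lies in $U^\zeta$, namely the one whose root contains $\zeta_m$ for large $m$.

\begin{theorem}\label{factorization}
For every generic ray we have $B_+\subseteq T\,U_\zeta\,U^\zeta$.
\end{theorem}
\begin{proof}
Let $g\in B_+$ and write $\zeta_n = s_1\cdots s_n$. For $m\geq n$ put
\[ p_{n,m} := \delta_*(\zeta_nc_-,\, g\zeta_mc_+), \qquad f(n,m) := \ell(p_{n,m})-(m-n). \]
By (B3) we have:
\begin{itemize}
\item $f(n,m+1)\leq f(n,m)$, with equality only if $p_{n,m+1} = p_{n,m}s_{m+1}$;
\item $f(n+1,m)\geq f(n,m)$, with equality only if $p_{n+1,m} = s_{n+1}p_{n,m}$.
\end{itemize}
By (B2) we have $g\zeta_nc_+ = h\zeta_nc_+$ for some $h\in U_{\zeta_n}$, and $h$ fixes $\zeta_nc_-$. Hence $f(n,n) = 0$. As $\delta_*(gc_-,g\zeta_mc_+) = \zeta_m$, we also have $f(0,m)\geq-\ell(c_-,gc_-)$. So $f$ is bounded and integer valued. Therefore $\lim_m f(n,m)$ exists, and it is independent of $n$ for $n\geq n_0$, say.

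\emph{Claim 1: $p_{n_0,m} = \zeta_{n_0}^{-1}\zeta_m$ for all large $m$.}

As $f(n_0,m)$ is eventually constant, there is $v\in W$ with $\zeta_{n_0}p_{n_0,m} = v\zeta_m$ for all large $m$. Given $n\geq n_0$, we have $f(n_0,m) = \cdots = f(n,m)$ for all large $m$. Thus $p_{n_0,m} = s_{n_0+1}\cdots s_n\,p_{n,m}$, and the lengths add. This means that $\zeta_n$ lies on a minimal gallery from $\zeta_{n_0}$ to $v\zeta_m$.

Suppose $v\neq1$. Choose $k$ with $\zeta_{n_0}\notin\eta_k$ and $v\eta_k\cap\eta_k = \emptyset$, and then $n$ with $\zeta_n\in\eta_k$. A minimal gallery crosses a wall at most once. So $v\zeta_m\in\eta_k$ for large $m$. Since also $\zeta_m \in \eta_k$, this is a contradiction.

\emph{Claim 2: $g = hg'$, where $h\in U_\zeta$ and $g'$ fixes $\zeta_mc_+$ for all large $m$.}

Choose $h\in U_{\zeta_{n_0}}$ such that $g' := h^{-1}g$ fixes $\zeta_{n_0}c_+$. As $h$ fixes $\zeta_{n_0}c_-$, Claim 1 gives for large $m$
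\[ \delta_*(\zeta_{n_0}c_-,g'\zeta_mc_+) = \zeta_{n_0}^{-1}\zeta_m = \delta_+(\zeta_{n_0}c_+,g'\zeta_mc_+). \]
By (B4) the chamber $g'\zeta_mc_+$ lies in $\Sigma$, and hence equals $\zeta_mc_+$.

\emph{Claim 3: $g'\in TU^\zeta$.}

Every $e\in\C_-$ can be moved into $\Sigma$ by $U^\zeta$. Indeed, take a shortest gallery from $\Sigma$ to $e$. Its second chamber lies in a panel of $\Sigma$. One of the two root groups of the wall of this panel is contained in $U^\zeta$, and by (B1) it moves that chamber into $\Sigma$. This decreases the distance from $e$ to $\Sigma$, and we conclude by induction.

So $ug'c_- = yc_-$ for some $u\in U^\zeta$ and $y\in W$. For large $m$ the element $ug'$ fixes $\zeta_mc_+$. Comparing codistances from this chamber gives $y = 1$. Hence $ug'\in B_-\cap\zeta_mB_+\zeta_m^{-1}$. By (B2) this group is generated by $T$ and the $U_{-\beta}$ with $\beta\in\Phi(\zeta_m)$, and these root groups lie in $U^\zeta$.

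As $T$ normalizes $U_\zeta$ and $U^\zeta$, the theorem follows.
\end{proof}

\section{Definability of the twin BN-pair}\label{S5}

\begin{lemma}\label{criterion}
Let $\Psi$ be a test set and let $1\neq u_\gamma\in U_\gamma$ for $\gamma\in\Psi$. Let $c\in\C_+$. Suppose that each $u_\gamma$ fixes a chamber $d\in\C_+$ with $\ell(c,d)\leq\ell(c_+,d)$. Then $c = c_+$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Psi$, let $d$ be as in the statement and put $y := \delta_+(c_+,d)$. As $U_{-\gamma}\leq B_+$, (B1) gives $\delta_+(c_+,u_\gamma c_+) = r_\gamma$. By (B5) we have
\[ \ell(r_\gamma y)\leq\ell(u_\gamma c_+,d) = \ell(c_+,d) = \ell(y), \]
so $y\in\gamma$. For $x := \delta_+(c_+,c)$, (B5) gives $\ell(x^{-1}y)\leq\ell(c,d)\leq\ell(y)$. We find such a $y$ in every member of $\Psi$. Hence $x = 1$.
\end{proof}

\begin{lemma}\label{centralizer}
Assume {\rm (FC)}. For each root $\alpha$ there are a root $\eta\subseteq\alpha$ and a definable subgroup $H$ with $U(-\eta)\leq H\leq B_+$.
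\end{lemma}
\begin{proof}
Let $\Psi$ be a test set. By Proposition~\ref{roots}(c) we may shrink $\alpha$ and the members of $\Psi$ so that $\gamma\subseteq-\alpha$ for all $\gamma\in\Psi$. Choose $1 \neq u_\gamma\in U_\gamma$, and let $H$ be the centralizer of these finitely many elements.

Choose $w$ with $w(-\gamma_0)\subseteq\alpha$ and put $\eta := -w\beta_0\subseteq\alpha$. All members of $\Psi$ are contained in $w\gamma_0$. So (FC) gives $U(-\eta)\leq H$.

Let $h\in H$ and $\gamma\in\Psi$. Let $d_0\in\C_+$ be a fixed chamber of $u_\gamma$ closest to $c_+$. Then $u_\gamma$ also fixes $d := hd_0$, and $\ell(hc_+,d) = \ell(c_+,d_0)\leq\ell(c_+,d)$. Lemma~\ref{criterion} gives $hc_+ = c_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Fix a test set $\Psi$ and elements $1\neq u_\gamma\in U_\gamma$. Let $\gamma\in\Psi$. Take $\eta\subseteq\gamma$ and $H$ from Lemma~\ref{centralizer}, and a generic ray with $\eta_1 = \eta$.

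Choose $n_1$ with $\zeta_{n_1}\in\eta_2$. Every wall crossed by the ray after $\zeta_{n_1}$ cuts $\eta_2$, and so does not cut $-\eta$. Its positive side therefore contains $-\eta$. By (B2), the set $L := T\,U_{\zeta_{n_1}}H$ is definable and satisfies $TU_\zeta\subseteq L\subseteq B_+$. Consider the definable set
\[ D_\gamma := \{\, lk \mid l\in L, \text{ and } k, u_\gamma\in aHa^{-1}\text{ for some } a\in G \,\}. \]

\emph{Claim 1: $B_+ = \bigcap_{\gamma\in\Psi}D_\gamma$.}

Let $g\in B_+$. By Theorem~\ref{factorization} we have $g = lk$ with $l\in L$ and $k\in U(\eta_j)$ for some $j$. As $\eta_j\subseteq\gamma$, also $u_\gamma\in U(\eta_j)$. By Proposition~\ref{roots}(a) there is $a\in N$ with $\bar a(-\eta)\subseteq\eta_j$. Then $U(\eta_j)\leq aU(-\eta)a^{-1}\leq aHa^{-1}$, and hence $g\in D_\gamma$.

Conversely, let $g = lk\in D_\gamma$, with $a$ as in the definition. As $H\leq B_+$, both $k$ and $u_\gamma$ fix $d := ac_+$. Moreover,
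\[ \ell(g^{-1}c_+,d) = \ell(l^{-1}c_+,kd) = \ell(c_+,d). \]
If $g$ lies in all $D_\gamma$, Lemma~\ref{criterion} gives $g^{-1}c_+ = c_+$.

\smallskip
The RGD-system $(G,(U_{-\alpha})_{\alpha \in \Phi})$ satisfies (FC) with the roots $-\beta_0\subseteq-\gamma_0$. So $B_-$ is definable as well.

\emph{Claim 2: $N = \{g\in G \mid B_+g\subseteq gB_-B_+ \text{ and } B_-g\subseteq gB_+B_-\}$.}

Put $w_\pm := \delta_\pm(c_\pm,gc_\pm)$. The first inclusion says that all chambers at distance $w_+$ from $c_+$ are opposite to $gc_-$. For $g\in N$ this follows from (B2), and the second inclusion is symmetric.

Conversely, assume both inclusions. Write $gc_- = byc_-$ with $b\in B_+$ and $y = \delta_*(c_+,gc_-)$. The chamber $bw_+c_+$ is opposite to $gc_-$, so $y = w_+$. By (B3) we get $w_+\leq w_-$, and symmetrically $w_-\leq w_+$. Now (B4) gives $gc_- = w_+c_-$, and likewise $gc_+ = w_+c_+$. Hence $g\in N$.
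\end{proof}

\section{Kac-Moody groups}\label{S6}

\begin{convention}
In this section $G = \G(K)/Z$ is as in Theorem~\ref{B}. We write $x_s := x_{\alpha_s}$ and fix a lift $\dot s\in N$ of each $s\in S$.
\end{convention}

\subsection*{Definable subgroups}

\begin{lemma}\label{FC}
Condition {\rm (FC)} holds in $G$.
\end{lemma}
\begin{proof}
If a real root $\epsilon$ is a non-negative combination of $\gamma$ and $\beta$, then $\gamma\cap\beta\subseteq\epsilon\subseteq\gamma\cup\beta$. Suppose $\gamma\subsetneq\beta$. If $\langle\beta,\gamma^\vee\rangle\leq0$, then $r_\gamma\beta\supseteq\gamma$, and $\beta$ would contain both $\gamma$ and $-\gamma$. Applying this also to $-\beta\subsetneq-\gamma$, we obtain
\begin{equation}\label{positive}
\gamma\subsetneq\beta \quad\Longrightarrow\quad \langle\beta,\gamma^\vee\rangle\geq1 \text{ and } \langle\gamma,\beta^\vee\rangle\geq1.
\end{equation}
Suppose moreover that $\epsilon = i\gamma+j\beta$ is a real root with $i,j\geq1$. Then $\gamma\subsetneq\epsilon\subsetneq\beta$ and $2 = i\langle\gamma,\epsilon^\vee\rangle+j\langle\beta,\epsilon^\vee\rangle$. Hence
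\begin{equation}\label{ones}
i = j = \langle\gamma,\epsilon^\vee\rangle = \langle\beta,\epsilon^\vee\rangle = 1.
\end{equation}

Choose a root $\rho$ and strongly separated roots $\gamma_1,\gamma_2\subsetneq\rho$. Put $\beta_1 := -r_\rho\gamma_2$. For roots $\gamma\subseteq\gamma_1$ and $\beta\supseteq\beta_1$ we have $\gamma\subsetneq\rho\subsetneq\beta$ and $\gamma\subsetneq r_\rho\beta$. So \eqref{positive} gives
\[ \langle\beta,\gamma^\vee\rangle = \langle r_\rho\beta,\gamma^\vee\rangle+\langle\beta,\rho^\vee\rangle\langle\rho,\gamma^\vee\rangle\geq2. \]
The same computation with $\beta^\vee$ gives $\langle\gamma,\beta^\vee\rangle\geq2$.

Now choose $w$ with $w\beta_1\Subset\gamma_1$, and put $\gamma_0 := w\gamma_1$ and $\beta_0 := \beta_1$. Let $\gamma\subseteq\gamma_0$ and $\beta\supseteq\beta_0$, and suppose that $\epsilon = i\gamma+j\beta$ is a real root with $i,j\geq1$. Its wall fails to cut $w\beta_1$ or $-\gamma_1$. In the first case $\epsilon\supseteq w\beta_1$, so $\langle\gamma,\epsilon^\vee\rangle\geq2$. In the second case $\epsilon\subseteq\gamma_1$, so $\langle\beta,\epsilon^\vee\rangle\geq2$. Both contradict \eqref{ones}. Thus $[U_\gamma,U_\beta] = 1$.
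\end{proof}

\begin{lemma}\label{subgroups}
The subgroups $T$, $U_\alpha$, $B_\pm$, $N$ and $U_\pm$ are definable. There is a definable copy of the field $K$ for which all maps $x_s\colon K\to G$ are definable.
\end{lemma}
\begin{proof}
If $K$ is finite, then $T$ and the $U_\alpha$ are finite. Let $K$ be infinite and choose $\lambda\in K^\times$ with $\lambda^2\neq1$. The finitely generated group $T_0 := \langle\alpha_s^\vee(\lambda)\mid s\in S\rangle$ is normal in $N$ and contains all $\alpha^\vee(\lambda)$. So it fixes only two chambers in each panel of $\Sigma$, and hence no chamber outside $\Sigma$. Its centralizer $C$ is definable and satisfies $T\leq C\trianglelefteq N$.

The group $W$ has no non-trivial amenable normal subgroup, since its reduced $C^*$-algebra is simple \cite{Co09}. Hence $C/T$ has no non-trivial abelian normal subgroup. So $T$ is the set of elements of $C$ which commute with all their $C$-conjugates, and it is definable. As $G$ is adjoint, $U_\alpha\setminus\{1\}$ is a $T$-orbit, and so $U_\alpha$ is definable.

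In both cases $B_\pm$ and $N$ are definable by Theorem~\ref{D} and Lemma~\ref{FC}. Consider the elements of $B_+$ which act on the $s$-panel of $c_+$ like an element of $U_{\alpha_s}$, for every $s \in S$. They form a definable subgroup, which contains $U_+$ by (B1). An element of $T$ in this subgroup fixes these panels pointwise, so it centralizes all $U_{\alpha_s}$ and is trivial. Thus $U_+$ is definable, and so is $U_-$.

The last assertion is clear for finite $K$. For infinite $K$, the group law and the action of $T$ define the field structure on each $U_{\alpha_s}$. The unique element of $N\cap U_{-\alpha_s}x_s(a)U_{-\alpha_s}$ is $\alpha_s^\vee(a)$ times a fixed element. So the map $x_s(a)\mapsto\alpha_s^\vee(a)$ is definable. If $n := -\langle\alpha_{t},\alpha_s^\vee\rangle\geq1$ for some $t \in S$, then $x_s(a)\mapsto x_t(a^n)$ is therefore definable. Fix distinct $a_0,\ldots,a_n\in K$. Then $a = b$ if and only if $(a+a_i)^n = (b+a_i)^n$ for all $i$. Hence $x_s(a)\mapsto x_t(a)$ is definable. The assertion follows because the diagram of $A$ is connected.
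\end{proof}

\subsection*{Finite sequences}

For $g\in G$ consider the set $E_g := \{n\in N \mid B_+gB_+\cap B_-nB_+\neq\emptyset\}$, which is definable uniformly in $g$.

\begin{lemma}\label{intervals}
If $g\in B_+wB_+$, then $E_g = \{n\in N \mid \bar n\leq w\}$. In particular, $E_g$ has finite image in $W$, and every finite subset of $N$ lies in some $E_g$.
\end{lemma}
\begin{proof}
The image of $E_g$ consists of the elements $\delta_*(c_-,d)$ with $\delta_+(c_+,d) = w$. These are $\leq w$ by (B3). Conversely, let $v\leq w$ and $ws < w$. The shorter element $v'$ of $\{v,vs\}$ satisfies $v'\leq ws$. By induction there is $d'$ with $\delta_+(c_+,d') = ws$ and $\delta_*(c_-,d') = v'$. By (B3) and thickness, some other chamber $d$ in the $s$-panel of $d'$ has $\delta_*(c_-,d) = v$. It satisfies $\delta_+(c_+,d) = w$. The last assertion holds because the Bruhat order is directed.
\end{proof}

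We call a finite subset of $N$ a \emph{section} if it maps injectively to $W$.

\begin{lemma}\label{sections}
The sections form a uniformly definable family.
\end{lemma}
\begin{proof}
For parameters $g$ and $b_s,u_s \in G$, $d_s\in\C_+$ ($s\in S$) consider the set
\[ F' := \{n\in E_g \mid b_snd_s = nu_sd_s \text{ for all } s\in S\}. \]
We allow only those parameters for which $F'$ meets each coset of $T$ at most once. This is a definable condition, and $F'$ is then a section.

Conversely, let $F$ be a section and choose $g$ with $F\subseteq E_g$. By Proposition~\ref{roots}(b) there is a root $\gamma$ whose translates under the image of $E_g$ are pairwise disjoint. Choose $\gamma'\Subset\gamma$, and $z\in W$ such that $z$ and all $zs$ lie in $\gamma'$. The wall of $z\alpha_s$ cuts $\gamma'$, so one of its sides $\beta_s = \pm z\alpha_s$ contains $-\gamma$. Let $P_s$ be the $s$-panel of $zc_+$, and let $d_s$ be the chamber of $P_s\cap\Sigma$ not fixed by $U_{\beta_s}$. Choose $1\neq u_s\in U_{\beta_s}$ and put
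\[ b_s := \prod_{n'\in F}n'u_s\,n'^{-1}, \]
with the factors in any order.

Let $n\in E_g$ and $n'\in F$ with $\bar n'\neq\bar n$. Then $\bar n'\beta_s\supseteq\bar n'(-\gamma)\supseteq\bar n\gamma$. By (B1), the factor $n'u_sn'^{-1}$ fixes the panel $nP_s$ pointwise. If $nT\cap F = \emptyset$, then $b_s$ fixes $nd_s$, while $nu_sd_s \neq nd_s$. So $n\notin F'$. If $n = n't$ with $n'\in F$ and $t\in T$, then
\[ b_snd_s = n'u_sd_s \qquad\text{and}\qquad nu_sd_s = n'(tu_st^{-1})d_s. \]
These agree for all $s$ if and only if $\beta_s(t) = 1$ for all $s$. The $\beta_s$ form a basis of the root lattice, so this means $t = 1$. Hence $F' = F$.
\end{proof}

\begin{proposition}\label{sequences}
Let $x\in N$ have infinite order modulo $T$. Then $\Nat := \{x^m \mid m\in\NN\}$ is a definable copy of $(\NN,+,\cdot)$, and the finite sequences in $N$ indexed by $\Nat$ are uniformly definable. Together with the field of Lemma~\ref{subgroups} this gives an interpretation of $\Seq(K)$ in $G$.
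\end{proposition}
\begin{proof}
The set $\Nat$ is the union of all sections $F$ with $(F\setminus\{1\})x^{-1}\subseteq F$. Addition is the group law.

Let $n_1,\ldots,n_k\in N$ and choose $E_g$ containing them. Take $\gamma$ as in the previous proof, and $z\in N$ with $\bar z\bar x^i\in\gamma$ for $1\leq i\leq k$. The elements $v\bar z\bar x^i$, with $v$ in the image of $E_g$ and $1 \leq i\leq k$, are pairwise distinct. So $F := \{n_izx^i \mid 1\leq i\leq k\}$ is a section, and $n_i$ is the unique $n\in E_g$ with $nzx^i\in F$. Conversely, any tuple $(x^k,g,z,F)$ with this existence and uniqueness property defines a sequence. Multiplication on $\Nat$ is now defined by recursion.

For finite $K$ the structure $\Seq(K)$ is interpreted in $\Nat$. For infinite $K$ fix $s\in S$. Every finite sequence in $K$ has the form $(\alpha_s(t_i)-\alpha_s(t_i'))_i$ for two sequences $(t_i)_i$, $(t_i')_i$ in $T$.
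\end{proof}

From now on we identify $\Seq(K)$ with this copy. Tuples of sequences and numbers are coded in $\Seq(K)$ in the usual way.

\begin{proposition}\label{injection}
There is a definable injection $\iota\colon G\to\Seq(K)$.
\end{proposition}
\begin{proof}
Only the identity fixes $c_+$, $c_-$ and all the chambers $x_s(1)\dot sc_+$. So it suffices to construct definable injections of $\C_+$ and $\C_-$, and by symmetry we consider $\C_+$.

For $d\in\C_+$ and $n\in N$ let $\pi(d,n)$ be the unique $g\in U_+n\cap nU_-$ with
\[ \delta_+(gc_+,d) = \bar n^{-1}\delta_+(c_+,d), \]
if there is exactly one. This is a definable partial function with $\pi(d,1) = 1$. Suppose that $\bar n$ lies on a minimal gallery from $1$ to $\delta_+(c_+,d)$. Then exactly one chamber at distance $\bar n$ from $c_+$ lies on a minimal gallery from $c_+$ to $d$. So $\pi(d,n)$ is defined, by (B2).

Consider a word $\omega = ((a_1,s_1),\ldots,(a_k,s_k))$ with $a_i\in K$ and $s_1\cdots s_k$ reduced. Put $n_i := \dot s_1\cdots\dot s_i$ and $g_i := x_{s_1}(a_1)\dot s_1\cdots x_{s_i}(a_i)\dot s_i$. By Proposition~\ref{sequences}, the sequence $(n_i)_i$ is definable from $\omega$. If $d = g_kc_+$, then $\pi(d,n_i) = g_i$ for all $i$. Hence $d = g_kc_+$ holds if and only if
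\[ \pi(d,n_i) = \pi(d,n_{i-1})\,x_{s_i}(a_i)\,\dot s_i \quad (1\leq i\leq k) \qquad\text{and}\qquad \pi(d,n_k)c_+ = d. \]
This is a definable relation between $\omega$ and $d$. By (B2), for each reduced expression of $\delta_+(c_+,d)$ exactly one word of this type is related to $d$. We send $d$ to the word whose type is lexicographically first.
\end{proof}

\section{The main results}\label{S7}

\begin{proof}[Proof of Theorem~\ref{B}]
Words in Tits' generators are coded in $\Seq(K)$. Let $e$ be the map sending a word to its value in $G$. A word has value $1$ if and only if it can be reduced by a finite sequence of applications of Tits' relations and, for finite $K$, of the finitely many relations killing $Z$. This condition is definable in $\Seq(K)$. So $e$ is an interpretation of $G$ in $\Seq(K)$. For adjoint $\G$ it uses no parameters, and its formulas do not depend on $K$.

Proposition~\ref{sequences} gives an interpretation in the other direction. The resulting self-interpretation of $\Seq(K)$ is definable. Indeed, words for $x^m$ and $x_s(a)$ are definable from $m$ and $a$, and a sequence is determined by its length and its terms.

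It follows that $\iota\circ e$ is definable in $\Seq(K)$, and hence in the copy of $\Seq(K)$ inside $G$. Therefore $e = \iota^{-1}\circ(\iota\circ e)$ is definable in $G$. This is the other composite map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $G := \G(K)/Z$. Let $\bar y$ be a finite tuple listing the elements of the torus of $\G(K)$ and of the groups $U_{\pm\alpha_s}$. It generates $\G(K)$ and includes the elements of $Z$. All parameters used so far are words in $\bar y$. By Theorem~\ref{B}, the map sending the G\"odel number in $\Nat$ of a word in $\bar y$ to its value in $G$ is definable. So is every relation on $G$ which is arithmetical in terms of G\"odel numbers.

\emph{Claim: There is a formula $\theta(\bar y)$, true in $G$, with the following property. If a finitely generated group $G'$ satisfies $\theta(\bar y')$, then $\bar y\mapsto\bar y'$ extends to an isomorphism $G\to G'$.}

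We follow \cite{Kh07}. Let $\theta$ say:
\begin{enumerate}[label=(\roman*)]
\item $\Nat$ satisfies the finitely axiomatizable fragment $I\Sigma_1$ of arithmetic;
\item evaluation of words is onto the group, sends the letters to $\bar y$, and respects products and inverses;
\item for each $l\in\Nat$ some element is not the value of a word of length at most $l$;
\item a word has value $1$ if and only if it satisfies the arithmetical formula defining the word problem of $G$.
\end{enumerate}
Let $\Nat'$ be the model of arithmetic defined in $G'$. Finitely many generators of $G'$ are values of words of length at most $l_0$, for some $0\neq l_0\in\Nat'$. So every element is the value of a word of length at most $jl_0$ for some $j\in\NN$. If $\Nat'$ had a non-standard element $\nu$, then $l = \nu l_0$ would contradict (iii). Hence $\Nat'\cong\NN$, and the claim follows from (ii) and (iv).

\smallskip
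The sentence $\exists\bar y\,\theta(\bar y)$ proves the theorem for $G$. We turn to $\G(K)$. Tits' relators have bounded length. Indeed, a prenilpotent pair either lies in a finite root system of rank $2$ or is nested, and in the second case \eqref{ones} applies. Each generator $x_\alpha(a)$ is conjugate to an entry of $\bar y$. So for some $r$, the group $\G(K)$ is presented on $\bar y$ by relations of the form
\begin{equation}\label{relations}
(g_1y_{i_1}g_1^{-1})\cdots(g_ry_{i_r}g_r^{-1}) = 1.
\end{equation}
Whether \eqref{relations} holds in $\G(K)$ depends only on the images of the $g_j$ in $G$. For each of the finitely many choices of $i = (i_1,\ldots,i_r)$, the set of tuples in $G^r$ for which it holds is arithmetical. So it is defined in $G$ by a formula $\psi_i$ with parameters $\bar y$.

Consider the sentence asserting the existence of a tuple $\bar y'$ such that:
\begin{itemize}
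\item the entries of $\bar y'$ corresponding to the elements of $Z$ are distinct and form the center;
\item $\theta(\bar y')$ holds in the quotient by the center;
\item \eqref{relations} holds for $\bar y'$ whenever the images of $g_1,\ldots,g_r$ in this quotient satisfy $\psi_i$.
\end{itemize}
It is true in $\G(K)$. Let $G'$ be a finitely generated group satisfying it. By the claim, $\bar y\mapsto\bar y'$ induces an isomorphism $G\to G'/Z(G')$. Thus $\bar y'$ generates $G'$ and satisfies all defining relations of $\G(K)$. The resulting epimorphism $\G(K)\to G'$ has its kernel in $Z$ and is injective on $Z$. So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The group $G_A(K)$ is interpreted in $\Seq(K)$ without parameters and uniformly in $K$. So the two conditions are sufficient.

Conversely, suppose that $G := G_A(K)$ and $G' := G_{A'}(K')$ are elementarily equivalent. Let $\bar p$ be the parameters used in the proof of Theorem~\ref{B} for $G$. Let $\theta(\bar p)$ say that the formulas of that proof define:
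\begin{itemize}
\item a subset $\Nat$ of the group which is a model of $I\Sigma_1$, and a field $F$;
\item a set of sequences in $F$ with lengths in $\Nat$, which are determined by their terms, include the empty sequence, and are closed under appending a term;
\item an isomorphism onto the ambient group from the group interpreted in this three-sorted structure by the formulas for $G_A$.
\end{itemize}
If $\Nat$ is standard, then this structure is $\Seq(F)$ and the ambient group is isomorphic to $G_A(F)$.

We now express that $\Nat$ is standard. By Theorem~\ref{B} for $G'$ there is a formula $\chi(x;\bar z,\bar q)$ such that, for a suitable $\bar q$ in $G'$, the sets defined as $\bar z$ varies are exactly the finite subsets of $G'$. In any group, call $\bar q$ \emph{good} if this family of sets contains $\emptyset$ and is closed under adding an element. The family then contains all finite sets. Let $\sigma(\bar p)$ say that for every good $\bar q$, each interval $[0,m]$ of $\Nat$ belongs to the family. This holds in $G$. In $G'$ it forces $\Nat$ to be standard.

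Let $\varphi$ be a sentence true in $\Seq(K)$. We may assume that it implies that the field is infinite. In $G$, and hence in $G'$, some parameters satisfy $\theta$, $\sigma$ and the translation of $\varphi$. Thus $G'\cong G_A(F)$ for an infinite field $F$ such that $\Seq(F)$ satisfies $\varphi$. By \cite[Theorem A]{Ca09}, isomorphic Kac-Moody groups over infinite fields have isomorphic ground fields. So $F\cong K'$. Hence $\Seq(K')$ satisfies $\varphi$, and $G'\cong G_A(K')$.
\end{proof}

\begin{thebibliography}{KMS21}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S. Brown, \emph{Buildings}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[ALM19]{ALM19} N.~Avni, A.~Lubotzky and C.~Meiri, \emph{First order rigidity of non-uniform higher rank arithmetic groups}, Invent. Math. \textbf{217} (2019), 219--240.

\bibitem[AM20]{AM20} N.~Avni and C.~Meiri, \emph{On the model theory of higher rank arithmetic groups}, arXiv:2008.01793.

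\bibitem[Bal95]{Ba95} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[BC12]{BC12} J.~Behrstock and R.~Charney, \emph{Divergence and quasimorphisms of right-angled Artin groups}, Math. Ann. \textbf{352} (2012), 339--356.

\bibitem[Bis25]{Bi25} S.~Bischof, \emph{Isomorphisms of groups of Kac-Moody type over $\FF_2$}, J. Group Theory (2025), arXiv:2504.03568.

\bibitem[Bun19]{Bu19} E.~I. Bunina, \emph{Isomorphisms and elementary equivalence of Chevalley groups over commutative rings}, Sb. Math. \textbf{210} (2019), 1067--1091.

\bibitem[Cap07]{Ca07} P.-E. Caprace, \emph{A uniform bound on the nilpotency degree of certain subalgebras of Kac-Moody algebras}, J. Algebra \textbf{317} (2007), 867--876.

\bibitem[Cap09]{Ca09} P.-E. Caprace, \emph{``Abstract'' homomorphisms of split Kac-Moody groups}, Mem. Amer. Math. Soc. \textbf{198} (2009), no.~924.

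\bibitem[CF10]{CF10} P.-E. Caprace and K.~Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac-Moody groups}, Geom. Funct. Anal. \textbf{19} (2010), 1296--1319.

\bibitem[CM05]{CM05} P.-E. Caprace and B.~M\"uhlherr, \emph{Isomorphisms of Kac-Moody groups}, Invent. Math. \textbf{161} (2005), 361--388.

\bibitem[CM06]{CM06} P.-E. Caprace and B.~M\"uhlherr, \emph{Isomorphisms of Kac-Moody groups which preserve bounded subgroups}, Adv. Math. \textbf{206} (2006), 250--278.

\bibitem[CR09]{CR09} P.-E. Caprace and B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. \textbf{176} (2009), 169--221.

\bibitem[Cor09]{Co09} Y.~de Cornulier, \emph{Semisimple Zariski closure of Coxeter groups}, J. Group Theory \textbf{12} (2009), 79--94.

\bibitem[Ham09]{Ha09} U.~Hamenst\"adt, \emph{Rank-one isometries of proper CAT(0)-spaces}, Contemp. Math. \textbf{501} (2009), 43--59.

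\bibitem[Kh\'e07]{Kh07} A.~Kh\'elif, \emph{Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 59--61.

\bibitem[KMS21]{KMS21} O.~Kharlampovich, A.~Myasnikov and M.~Sohrabi, \emph{Rich groups, weak second order logic, and applications}, arXiv:2109.13133.

\bibitem[KPV22]{KPV22} B.~Kunyavskii, E.~Plotkin and N.~Vavilov, \emph{Bounded generation and commutator width of Chevalley groups: function case}, arXiv:2204.10951.

\bibitem[Las14]{La14} C.~Lasserre, \emph{R.~J. Thompson's groups $F$ and $T$ are bi-interpretable with the ring of the integers}, J. Symb. Log. \textbf{79} (2014), 693--711.

\bibitem[Mar18]{Ma18} T.~Marquis, \emph{An introduction to Kac-Moody groups over fields}, EMS Textbooks in Mathematics, 2018.

\bibitem[MP21]{MP21} J.~Morita and E.~Plotkin, \emph{Elementary equivalence of Kac-Moody groups}, arXiv:2103.04575.

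\bibitem[Nie07]{Ni07} A.~Nies, \emph{Describing groups}, Bull. Symbolic Logic \textbf{13} (2007), 305--339.

\bibitem[Plo20]{Pl20} E.~Plotkin, \emph{On first order rigidity for linear groups}, arXiv:2010.03989.

\bibitem[ST20]{ST20} D.~Segal and K.~Tent, \emph{Defining $R$ and $G(R)$}, arXiv:2004.13407.

\bibitem[Tit87]{Ti87} J.~Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra \textbf{105} (1987), 542--573.

\end{thebibliography}
\end{document}
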